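\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{result}{Main Result}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tri}{\mathfrak{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vect}{\mathrm{Vec}}
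\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A parameterized dichotomy for state sum invariants]{A dichotomy for state sum invariants of 3-manifolds, parameterized by the first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical fusion category assigns a Turaev-Viro-Barrett-Westbury invariant to every closed oriented 3-manifold, and for most categories this invariant is \#P-hard to compute. Delaney, Maria and Samperton showed that for Tambara-Yamagami categories it is nevertheless fixed parameter tractable in the first Betti number with $\Z/2\Z$ coefficients. We determine all unitary fusion categories with this property, for coefficients modulo any prime $p$. If the category is Morita equivalent to an extension, by a finite $p$-group $G$, of a category with pointed Drinfeld center, then the invariant of a manifold with $n$ tetrahedra can be computed in $O(|G|^{\beta_1}n^3)$ operations. For every other unitary fusion category, the invariant is \#P-hard already on manifolds whose Betti number is bounded by a constant.

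In particular, unless \#P collapses to polynomial time, counting homomorphisms from a 3-manifold group to a fixed finite group is fixed parameter tractable in the mod $p$ Betti number exactly when the target has an abelian normal $p$-complement. Likewise, the original Turaev-Viro invariant $\mathrm{TV}_r$ is fixed parameter tractable in the mod $2$ Betti number exactly when $r$ is $3$, $4$ or $6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological quantum field theory produces invariants of 3-manifolds from finite formulas. These formulas have exponentially many terms, and with few exceptions their exact evaluation is intractable. Given a hard invariant, one would like to know which feature of the input is responsible. In this article we decide when the answer is the size of the first homology group.

We consider the \emph{Turaev-Viro-Barrett-Westbury (TVBW) invariant} $|M|_\cC$ \cite{TV92,BW96}, where the spherical fusion category $\cC$ is fixed and the closed oriented 3-manifold $M$ is given by a triangulation with $n$ tetrahedra. Its unparameterized complexity is understood. Confirming a conjecture of Bridges and Samperton \cite{BS25}, Galindo \cite{Gal26} proved that $|M|_\cC$ is computable in polynomial time if the Drinfeld center $\cZ(\cC)$ is pointed, and is $\shP$-hard otherwise. The Betti numbers of the manifolds in his reduction grow with the input.

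For some hard invariants this growth is unavoidable. Maria and Spreer \cite{MS20} computed $\mathrm{TV}_4$ in $O(2^{\beta_1}n^3)$ operations, where $\beta_1$ is the first Betti number mod $2$. Delaney, Maria and Samperton \cite{DMS23} obtained the same bound for all Tambara-Yamagami categories. Samperton and Wei{\ss} \cite{SW26} count homomorphisms to a class $2$ nilpotent group in polynomial time under a similar bound on cohomology. In contrast, Kuperberg and Samperton \cite{KS18} proved that counting homomorphisms to a non-abelian simple group is hard even for integer homology spheres. To our knowledge no general criterion separating the two behaviors was known, and \cite{DMS23} lists the case of solvable groups as open.

Fix a prime $p$ and write $\beta_1=\dim H^1(M;\Z/p\Z)$. Call a fusion category \emph{$p$-Gaussian} if it is Morita equivalent to a $G$-graded extension of a category with pointed center, for some finite $p$-group $G$ (possibly trivial). Tambara-Yamagami categories are $2$-Gaussian, with $G=\Z/2\Z$.

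\begin{result}[Informal; see Theorem~\ref{thm:main}.]
Let $\cC$ be a unitary fusion category. If $\cC$ is $p$-Gaussian, then $|M|_\cC$ is fixed parameter tractable (FPT) in $\beta_1$. Otherwise, $|M|_\cC$ is $\shP$-hard on manifolds with $\beta_1$ bounded by a constant.
\end{result}

\noindent The first half contains the main theorem of \cite{DMS23}, with the same running time. The second half shows that it extends to no further unitary category, unless $\mathsf{fP}=\shP$. Figure~\ref{fig:table} collects some consequences.

The algorithm follows the plan of \cite{MS20,DMS23}: split the state sum according to the grading, and evaluate each part as a quadratic Gauss sum. For Tambara-Yamagami categories the quadratic form is read off from explicit $6j$-symbols. A general extension has fusion multiplicities and comes with no such formulas. We show instead that its $6j$-symbols assemble into stabilizer states, in the sense of quantum information \cite{DD03,VdN13}. Related methods for particular link invariants appear in \cite{HNW14,GR26}.

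For hardness, we study which projections onto sets of colors can be simulated by surgery while keeping $\beta_1$ bounded. The key step is that a \emph{bounded} number of auxiliary link components, reused at every site, converts the projection onto a set of colors into the projection onto the fusion subcategory that stabilizes it. A congruence then shows that a minimal subcategory obtained in this way has dimension a power of $p$. Its centralizer either encodes a hard graph homomorphism problem, by a variant of the plumbing construction of \cite{Gal26}, or shows that $\cC$ is $p$-Gaussian.

\begin{figure}[t]
\begin{tabular}{c|cc}
category $\cC$ & FPT in $\beta_1$, for $p=2$? & Reference\\ \hline
$\cZ(\cC)$ pointed & Yes (in $\mathsf{fP}$) & \cite{Gal26}\\
Tambara-Yamagami & Yes & \cite{MS20,DMS23}\\
$\Vect(H)$, $H$ non-abelian simple & No$^*$ & \cite{KS18}\\
$\Vect(H)$, $H$ any finite group & iff$^*$ $H$ has an abelian normal $2$-complement & Cor.~\ref{cor:groups}\\
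$SU(2)$ at level $r-2$ & iff$^*$ $r\in\{3,4,6\}$ & Cor.~\ref{cor:tv}\\
any unitary category & iff$^*$ $2$-Gaussian & Thm.~\ref{thm:main}
\end{tabular}
\caption{Parameterized complexity of TVBW invariants. $^*$Assuming $\mathsf{fP}\ne\shP$.}
\label{fig:table}
\end{figure}

Two questions remain open. The hardness proof uses unitarity in an essential way, and we do not know whether the dichotomy holds for all spherical categories. Also, our bound on $\beta_1$ depends on $\cC$ and $p$, and we do not know whether it can always be taken to be $0$.

\section{Background}

\subsection{Fusion categories and their centers}

Our references are \cite{EGNO15,DGNO10}. We write $\Irr(\cC)$ for the simple objects of $\cC$, $d_X$ for dimensions, and
\[
\dim\cC=\sum_{X\in\Irr(\cC)}d_X^2,\qquad \omega_\cC=\sum_{X\in\Irr(\cC)}d_X\,X .
\]
Unitary categories, and categories of integer Frobenius-Perron dimension, have a unique spherical structure with all $d_X>0$. We always use this structure. The invertible objects generate the subcategory $\cC_\pt$, and $\cC$ is \emph{pointed} if $\cC=\cC_\pt$. The objects $X\ot X^*$, with $X$ simple, generate $\cC_\ad$. A \emph{$G$-extension} of $\cC_1$ is a faithfully graded category $\bigoplus_{g\in G}\cC_g$ with trivial component $\cC_1$.

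In a braided category, $\theta_X$ is the twist, $S_{XY}$ is the invariant of the Hopf link, and $\cT'$ is the centralizer of a fusion subcategory $\cT$. Objects centralizing the whole category are \emph{transparent}. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The dimension of a fusion subcategory of $\cC$, or of the image of $\cC$ under a tensor functor, divides $\dim\cC$ in the algebraic integers. If $\dim\cC\in\Z$, then all $d_X^2\in\Z$. If $\dim\cC$ is a prime power, then the series $\cC\supseteq\cC_\ad\supseteq(\cC_\ad)_\ad\supseteq\cdots$ reaches $\Vect$ \cite[\S8]{ENO05}.

\item[(F2)] A $0$-framed circle colored by $\omega_\cT$ acts on the strands it encircles as $\dim\cT$ times the projection onto the summands in $\cT'$ \cite{Mug03}. Consequently
\begin{equation}\label{eq:orth}
\sum_{Y\in\Irr(\cT)}S_{XY}S_{ZY}=\dim\cT\sum_{W\in\Irr(\cT')}N_{XZ}^W\,d_W .
\end{equation}

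\item[(F3)] In a modular category $\cB$ we have $\cT''=\cT$, $\dim\cT\dim\cT'=\dim\cB$ and $\cB_\ad=(\cB_\pt)'$. For two fusion subcategories, $\dim(\cT_1\vee\cT_2)\dim(\cT_1\cap\cT_2)=\dim\cT_1\dim\cT_2$ \cite[\S3]{DGNO10}.

\item[(F4)] In a symmetric category, the objects with trivial twist form a \emph{Tannakian} subcategory $\Rep(G)$ of index at most $2$. A \emph{fermion} is an invertible object $\psi$ with twist $-1$ and $\psi\ot\psi\cong\one$. If $\psi$ is a transparent fermion and $X$ is simple, then $\theta_{\psi\ot X}=-\theta_X$, so $\psi$ is not a summand of $X\ot X^*$.

\item[(F5)] Let $\cG=\Rep(G)$ be a transparent Tannakian subcategory of $\cD$. The \emph{de-equivariantization} $\cD_G$ is a braided category of dimension $\dim\cD/|G|$ with an action of $G$. There is a surjective ribbon functor $\cD\to\cD_G$, and it sends $\omega_\cD$ to $|G|\,\omega_{\cD_G}$. Subcategories of $\cD$ containing $\cG$ correspond to $G$-stable subcategories of $\cD_G$, compatibly with centralizers \cite[\S4]{DGNO10}. If $\cG$ is a Tannakian subcategory of a Drinfeld center, then $(\cG')_G$ is again a Drinfeld center \cite[\S5]{DMNO13}.
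\end{enumerate}

\begin{theorem}[{\cite[Thm.~1.3]{ENO11}}]\label{thm:ENO}
A fusion category $\cC$ is Morita equivalent to a $G$-extension of $\cK$ if and only if $\cZ(\cC)$ has a Tannakian subcategory $\cG=\Rep(G)$ with $(\cG')_G\simeq\cZ(\cK)$ as braided categories.
\end{theorem}

By (F5), it follows that $\cC$ is $p$-Gaussian if and only if $\cZ(\cC)$ has a Tannakian subcategory $\cG=\Rep(G)$, with $G$ a $p$-group, such that $(\cG')_G$ is pointed.

\subsection{State sums and surgery}\label{ss:statesum}

Manifolds are closed, connected and oriented. A triangulation $\tri$ is simplicial, with totally ordered vertex set $V$. Suppose an object $X_{ij}$, not necessarily simple, is attached to each edge $i<j$. To a face $i<j<k$ we attach the spaces
\[
H_{ijk}=\Hom(X_{ik},X_{ij}\ot X_{jk}),\qquad H^*_{ijk}=\Hom(X_{ij}\ot X_{jk},X_{ik}),
\]
which are dual under the trace. To a tetrahedron $0123$ whose ordering agrees with the orientation of $M$ we attach the multilinear form
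\begin{equation}\label{eq:tet}
t(f_{012},f_{023},f^*_{123},f^*_{013})=\tr\big(f^*_{013}\,(\id\ot f^*_{123})\,(f_{012}\ot\id)\,f_{023}\big).
\end{equation}
For the opposite orientation, the pairs of faces $\{012,023\}$ and $\{123,013\}$ exchange roles. Contracting these tensors along all faces gives a number $\langle\tri,X\rangle$, and
\[
|M|_\cC=(\dim\cC)^{-|V|}\sum_{X}\Big(\prod_{i<j}d_{X_{ij}}\Big)\langle\tri,X\rangle,
\]
where $X$ runs over the colorings of the edges by simple objects \cite{BW96}.

If $M_L$ is obtained by surgery on a framed link $L\subset S^3$ with $m$ components, then
\begin{equation}\label{eq:surgery}
|M_L|_\cC=(\dim\cC)^{-m-1}\langle L\rangle,
\end{equation}
where $\langle L\rangle$ is the Reshetikhin-Turaev evaluation of $L$ with all components colored by $\omega_{\cZ(\cC)}$ \cite[Thm.~17.1]{TV17}. In particular, Morita equivalent categories give the same invariant. Links are given by diagrams with the blackboard framing. A triangulation of $M_L$ can be built from such a diagram in polynomial time, as in \cite[App.~C]{DMS23}.

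\subsection{Tools from counting complexity}

All computations are exact. An \emph{operation} is an arithmetic operation in a fixed finite ring or a fixed number field, and the numbers that occur have polynomial bit length. \emph{Reductions} are polynomial time Turing reductions. We write $\e(x)=\exp(2\pi ix)$.

\begin{lemma}\label{lem:gauss}
Fix $N$. Given a polynomial $f\in(\Z/N\Z)[x_1,\dots,x_k]$ of degree at most $2$, the sum of $\e(f(x)/N)$ over $x\in(\Z/N\Z)^k$ can be computed in $O(k^3)$ operations and $O(k^2)$ memory words.
\end{lemma}

That this is possible in polynomial time is due to Cai, Chen, Lipton and Lu \cite{CCLL10}. The cubic bound is verified in Appendix~\ref{app:gauss}.

\begin{theorem}[Bulatov-Grohe \cite{BG05}]\label{thm:BG}
Let $A$ be a symmetric matrix of non-negative real algebraic numbers, one of whose rows is strictly positive. If $A$ has rank at least $2$, then it is $\shP$-hard to compute, for a graph $\Gamma$,
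\[
Z_A(\Gamma)=\sum_{x}\ \prod_{uv\in E(\Gamma)}A_{x_ux_v},
\]
where $x$ runs over the maps from $V(\Gamma)$ to the index set of $A$.
\end{theorem}

\section{The role of the grading in the state sum}\label{sec:grading}

For a fixed category $\cC$, we study the following problem:
\begin{center}
\begin{tabular}{|l|}
\hline
{\sc $\cC$-invariant computation}\\ \hline
{\bf Input:} a triangulation $\tri$, with $n$ tetrahedra, of a closed oriented 3-manifold $M$\\
{\bf Output:} $|M|_\cC$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Fix a prime $p$ and a unitary fusion category $\cC$, and let $\beta_1=\dim H^1(M;\Z/p\Z)$.
\begin{enumerate}
\item[(a)] If $\cC$ is Morita equivalent to a $G$-extension of a category with pointed center, where $G$ is a finite $p$-group, then a deterministic algorithm computes $|M|_\cC$ in $O(|G|^{\beta_1}n^3)$ operations and $O(n^2)$ memory words.
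\item[(b)] Otherwise there is a constant $b$, depending only on $\cC$ and $p$, such that computing $|M|_\cC$ is $\shP$-hard on triangulations with $\beta_1\le b$.
\end{enumerate}
\end{theorem}

We prove (a) in this section and the next, and (b) in Section~\ref{sec:hard}. For (a), Morita invariance lets us assume that $\cC=\bigoplus_{g\in G}\cC_g$ is itself a $G$-extension with $\cZ(\cC_1)$ pointed. Its dimension is an integer, so it has the spherical structure required above. We take $\cC$ to be strict. In this section $G$ may be any finite group.

\subsection{Colorings lie over $G$-valued cocycles}

If $\langle\tri,X\rangle\neq0$, then the degrees $\alpha_{ij}$ of the simple objects $X_{ij}$ satisfy $\alpha_{ij}\alpha_{jk}=\alpha_{ik}$ on each face. Let $|\tri,\alpha|$ be the part of the state sum coming from colorings of degree $\alpha$. By \cite[Thm.~7.1]{TV12}, it is unchanged by gauge transformations $\alpha_{ij}\mapsto h_i\alpha_{ij}h_j^{-1}$. Fix a spanning tree of the 1-skeleton, and call a cocycle \emph{normalized} if it is trivial on the tree. Gauge transformations that are trivial at one chosen vertex act freely, and each orbit contains one normalized cocycle. Hence
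\begin{equation}\label{eq:sum}
|M|_\cC=|G|^{|V|-1}\sum_{\alpha\text{ normalized}}|\tri,\alpha| .
\end{equation}

\subsection{The colors of each degree can be merged into one object}

\begin{lemma}
There are a finite abelian group $B$ and a tensor functor $\Vect(B)\to\cC_1$ such that every simple object of $\cC_1$ is the image of an element of $B$.
\end{lemma}

\begin{proof}
The pointed braided category $\cZ(\cC_1)$ is determined by a finite abelian group $A$ with a quadratic form, whose values are $2|A|$-th roots of unity. Choose a surjection $B=(\Z/2|A|\Z)^k\to A$. The pulled back form equals $\beta(x,x)$ for a bicharacter $\beta$ on $B$, which can be taken upper triangular in the standard generators. By the classification of pointed braided categories \cite[\S8.4]{EGNO15}, the surjection lifts to a braided functor from $\Vect(B)$, with trivial associator and braiding $\beta$, to $\cZ(\cC_1)$. Compose it with the surjective forgetful functor.
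\end{proof}

We denote the image of $a\in B$ again by $a$. Thus we have associative isomorphisms $\mu\colon a\ot a'\to a+a'$. For each $g\in G$ choose a simple object $X_g\in\cC_g$, and put
\[
Y_g=\bigoplus_{x,y\in B}x\ot X_g\ot y .
\]
If $X\in\cC_g$ is simple, then $X\ot X_g^*$ lies in $\cC_1$, so $X\cong a\ot X_g$ for some $a$. Therefore all simple objects of $\cC_g$ have the same dimension $d_g$, and all occur in $Y_g$ with the same multiplicity $m_g$.

Let $Y_\alpha$ attach $Y_{\alpha_{ij}}$ to the edge $ij$, and decompose these objects into isotypic parts. In the contraction, the multiplicity spaces are paired in one closed cycle around each edge, which contributes a factor $m_g$. Hence
\begin{equation}\label{eq:merged}
|\tri,\alpha|=(\dim\cC)^{-|V|}\Big(\prod_{i<j}\frac{d_{\alpha_{ij}}}{m_{\alpha_{ij}}}\Big)\langle\tri,Y_\alpha\rangle .
\end{equation}

The object $Y_g$ carries the following isomorphisms.
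\begin{itemize}
\item The \emph{shifts} $\lambda_a\colon a\ot Y_g\to Y_g$ and $\rho_a\colon Y_g\ot a\to Y_g$, given by $\mu$.
\item For each character $\chi$ of $B\times B$, the automorphism $z_\chi$ acting by $\chi(x,y)$ on $x\ot X_g\ot y$.
\item For each isomorphism $\phi\colon r\ot X_g\ot s\to X_g$ with $r,s\in B$, the automorphism $u_\phi$ given on summands by
\[
(x+r)\ot X_g\ot(s+y)\xrightarrow{\ \mu^{-1}\ot\id\ot\mu^{-1}\ }x\ot r\ot X_g\ot s\ot y\xrightarrow{\ \id\ot\phi\ot\id\ }x\ot X_g\ot y .
\]
\end{itemize}
Let $P_g$ be the group generated by the nonzero scalars, the $z_\chi$ and the $u_\phi$.

\begin{lemma}\label{lem:edge}
The group $P_g$ spans $\End(Y_g)$ and is finite abelian modulo scalars. Its elements commute with the shifts up to scalars. Left shifts commute with right shifts, and
\[
\lambda_a(\id\ot\lambda_{a'})=\lambda_{a+a'}(\mu\ot\id),\qquad \rho_{a'}(\rho_a\ot\id)=\rho_{a+a'}(\id\ot\mu).
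\]
\end{lemma}

\begin{proof}
The $z_\chi$ span the projections onto the summands, and any nonzero morphism between two summands is a component of some $u_\phi$. This gives the spanning statement. As $X_g$ is simple, $u_\phi$ is determined up to a scalar by $(r,s)$. By associativity of $\mu$, the product of the maps belonging to $(r,s)$ and $(r',s')$ is a map belonging to $(r+r',s+s')$, so they commute up to a scalar. Associativity also shows that $u_\phi$ commutes with the shifts, and gives the relations among shifts. Finally, $u_\phi$ and the shifts translate the index $(x,y)$, so they commute with $z_\chi$ up to a value of $\chi$.
\end{proof}

\subsection{Faces carry Pauli spaces}

A \emph{Pauli space} is a finite-dimensional vector space $H$ with an irreducible group of automorphisms that contains the scalars and is finite abelian modulo scalars. By the finite Stone-von Neumann theorem, $H$ has a \emph{standard basis} indexed by a finite abelian group $K$, in which the group consists of the scalar multiples of products of translations and characters of $K$. Duals and tensor products of Pauli spaces are Pauli spaces, with the dual and product bases.

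For a word $w=(g_1,\dots,g_k)$ with product $g$, let $Y_w=Y_{g_1}\ot\cdots\ot Y_{g_k}$ and $H_w=\Hom(Y_g,Y_w)$. Let $P_w$ be generated by the following operators on $H_w$.
\begin{enumerate}
\item \emph{Legs:} composition with $P_{g_i}$ on the $i$-th factor, and precomposition with $P_g$.
\item \emph{Rungs:} composition with $(\rho_a\ot\id)(\id\ot\lambda_a^{-1})$ on two adjacent factors.
\item \emph{Left and right arcs:} $f\mapsto(\lambda_a\ot\id)(\id_a\ot f)\lambda_a^{-1}$ and $f\mapsto(\id\ot\rho_a)(f\ot\id_a)\rho_a^{-1}$.
\end{enumerate}

\begin{lemma}\label{lem:pauli}
The group $P_w$ makes $H_w$ a Pauli space.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edge}, each family of rungs or arcs is an action of $B$, and all generators commute up to scalars. It remains to prove irreducibility.

We claim that the rungs and the legs on the factors of $Y_w$ generate the algebra $\End(Y_w)$. For $k=1$ this is Lemma~\ref{lem:edge}. Let $w=(g_1,w')$. Duality identifies $\End(Y_w)$ with $\Hom(Y_{w'}\ot Y_{w'}^*,\,Y_{g_1}^*\ot Y_{g_1})$. Both objects lie in $\cC_1$, so every such morphism is a sum of morphisms factoring through objects $a\in B$. Hence $\End(Y_w)$ is spanned by maps $(\xi\ot\id)(\id\ot\eta)$ with $\eta\colon Y_{w'}\to a\ot Y_{w'}$ and $\xi\colon Y_{g_1}\ot a\to Y_{g_1}$. Since shifts are invertible, such a map is a rung composed with endomorphisms of $Y_{g_1}$ and $Y_{w'}$. The claim follows by induction.

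Now $H_w=\bigoplus_X\Hom(Y_g,X)\ot\Hom(X,Y_w)$, where $X$ runs over the simple objects of $\cC_g$. Under $\End(Y_w)$ and $\End(Y_g)$, the nonzero summands are irreducible and pairwise non-isomorphic. A left arc maps the summand of $X$ onto that of $a\ot X$, so the arcs permute the summands transitively.
\end{proof}

The contragredient action on $H_w^*=\Hom(Y_w,Y_g)$ is generated by legs, rungs and arcs defined in the same way. For arcs this uses $d_a=1$.

\subsection{Tetrahedra carry quadratic functions}

Fix a standard basis of $H_{(g,h)}$ for each pair $g,h\in G$. For the coloring $Y_\alpha$, the tensor of a tetrahedron becomes a function on the product $K$ of four finite abelian groups.

\begin{proposition}\label{prop:quadratic}
This function is supported on a coset $x_0+L$ of a subgroup of $K$. On that coset it has the form $t(x_0+y)=c\,\e(q(y))$, where $q\colon L\to\Q/\Z$ and $q(y+y')-q(y)-q(y')$ is bilinear.
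\end{proposition}

\begin{proof}
We treat \eqref{eq:tet}; the other orientation is symmetric. Write $Y_{ij}=Y_{\alpha_{ij}}$ and $H=H_{(\alpha_{01},\alpha_{12},\alpha_{23})}$. The form $t$ is the trace pairing $H\times H^*\to\C$, pulled back along the composition maps
\[
\kappa_L\colon H_{012}\ot H_{023}\to H,\qquad \kappa_R\colon H^*_{123}\ot H^*_{013}\to H^* .
\]
Every simple object of degree $\alpha_{02}$ occurs in $Y_{02}$, so $\kappa_L$ induces an isomorphism $H_{012}\ot_{\End(Y_{02})}H_{023}\cong H$. The same holds for $\kappa_R$ and the edge $13$. In particular $t\neq0$.

Each generator of the Pauli group of $H$ lifts through $\kappa_L$ to a Pauli operator:
\begin{itemize}
\item the legs $01$ and $12$, and the rung between them, lift to the same operators on $H_{012}$;
\item the legs $23$ and $03$, and the right arc, lift to the same operators on $H_{023}$;
\item a left arc lifts to left arcs on both factors;
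\item a rung between $12$ and $23$ lifts to a right arc on $H_{012}$ together with a rung on $H_{023}$.
\end{itemize}
The last two identities follow by inserting $\lambda_a^{-1}\lambda_a$, respectively $\rho_a^{-1}\rho_a$, on the edge $02$. The contragredient operators lift through $\kappa_R$ by the mirror image formulas.

Let $\Sigma$ be generated by two kinds of Pauli operators. The first kind applies an element of $P_{\alpha_{02}}$ at one end of the edge $02$ and its inverse at the other end, or does the same for the edge $13$. The second kind applies the lift of a generator together with the lift of its contragredient. Both kinds fix $t$. Conversely, a form fixed by the first kind descends to $H\times H^*$, because $P_g$ spans $\End(Y_g)$. If it is also fixed by the second kind, then by Lemma~\ref{lem:pauli} and Schur's lemma it is a multiple of the trace pairing. So $t$ spans the fixed space of $\Sigma$.

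Let $L\subseteq K$ be the group of translation parts of elements of $\Sigma$. The restriction of $t$ to any coset of $L$ is again fixed by $\Sigma$, so $t$ is supported on a single coset $x_0+L$. For each $y\in L$ there are a constant $c_y\ne0$ and a character $\chi_y$ with $t(x+y)=c_y\chi_y(x)t(x)$ for all $x$. Hence $u(y)=t(x_0+y)/t(x_0)$ is nowhere zero and satisfies
\[
u(y+y')=\chi_y(y')\,u(y)\,u(y').
\]
The factor $\chi_y(y')$ is symmetric and is a character in $y'$, so it is a bicharacter on $L$. As $L$ is finite, the values of $u$ are roots of unity.
\end{proof}

\begin{corollary}\label{cor:partial}
Given $\tri$ and $\alpha$, the partial state sum $|\tri,\alpha|$ can be computed in $O(n^3)$ operations and $O(n^2)$ memory words.
\end{corollary}

\begin{proof}
Only finitely many tensors occur, one for each orientation and each triple in $G^3$, and they are part of the fixed data. By Proposition~\ref{prop:quadratic}, $\langle\tri,Y_\alpha\rangle$ is a product of constants times a sum of $\e(\sum_\tau q_\tau(y_\tau))$. The sum runs over the choices of $y_\tau\in L_\tau$, one for each tetrahedron $\tau$, that assign the same basis element to the two sides of every face.

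Impose each of these affine constraints by averaging over the characters of the group attached to the face. Pulled back along a surjection $\Z^j\to L_\tau$, the function $q_\tau$ is a quadratic polynomial with rational coefficients. So there is a fixed $N$ such that each $L_\tau$ and each character group is a quotient of a power of $\Z/N\Z$, and the total exponent is $f/N$ for an integer polynomial $f$ of degree at most $2$ in $O(n)$ variables. Now apply Lemma~\ref{lem:gauss} and \eqref{eq:merged}.
\end{proof}

\section{The fixed parameter tractable algorithm}

Now let $G$ be a $p$-group. Fix a tower $G=G_s\to\cdots\to G_0=1$ of central extensions with kernels $\Z/p\Z$, together with set-theoretic sections preserving the identity. The algorithm is as follows.

\begin{enumerate}
\item Choose a spanning tree, and start from the trivial $G_0$-valued cocycle.
\item Given a normalized $G_i$-valued cocycle, lift it edge by edge using the section. Its normalized lifts to $G_{i+1}$ are obtained by correcting this lift by a $\Z/p\Z$-valued 1-cochain $x$ that vanishes on the tree and has a prescribed coboundary. Solve this linear system, and recurse on each solution.
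\item For each resulting $G$-valued cocycle $\alpha$, compute $|\tri,\alpha|$. \hfill{\footnotesize[Corollary~\ref{cor:partial}]}
\item Add the results and multiply by $|G|^{|V|-1}$. \hfill{\footnotesize[Equation~\eqref{eq:sum}]}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Every normalized cocycle is reached exactly once, so the output is $|M|_\cC$. The homogeneous solutions in step (2) are the normalized $\Z/p\Z$-valued cocycles, which form a copy of $H^1(M;\Z/p\Z)$. Thus each node of the recursion has at most $p^{\beta_1}$ children, and there are $O(p^{s\beta_1})=O(|G|^{\beta_1})$ nodes. Each costs $O(n^3)$ operations. The depth $s$ is constant, so a depth-first traversal uses $O(n^2)$ memory words.
\end{proof}

\section{On \#P-hardness at bounded Betti number}\label{sec:hard}

In this section $\cC$ is any unitary fusion category. Its center $\cB=\cZ(\cC)$ is a unitary modular category \cite{Gal14}, and we put $D=\dim\cB$. Since $\cB$ can be defined over a number field, all link evaluations and eigenvalues below are algebraic.

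\subsection{Labels can be simulated by surgery}

A \emph{label} is a function $f$ on $\Irr(\cB)$ with non-negative real algebraic values. Examples are the indicator functions $1_I$ of subsets and $1_\cT$ of subcategories. An \emph{$f$-link} is an oriented framed link $L$ whose components are each labelled by $1_\cB$ or by $f$. To define $\langle L\rangle$, color a component labelled $h$ by $\sum_Xh(X)d_XX$.

Let $\nu(L)$ be the nullity mod $p$ of the linking matrix, so that $\nu(L)=\beta_1(M_L)$. Two facts are immediate from the matrix:
\begin{enumerate}
\item[(N1)] adding one component increases $\nu$ by at most $1$;
\item[(N2)] adding one component together with a $0$-framed meridian of it does not change $\nu$.
\end{enumerate}

Say that $f$ is \emph{available} if for every $b$ there is $b'$ such that evaluating $f$-links with $\nu\le b$ reduces to computing $|M|_\cC$ on triangulations with $\beta_1\le b'$. By \eqref{eq:surgery}, $1_\cB$ is available. Known nonzero scalar factors do not affect reductions, and we will ignore them.

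A label $f$ acts on every object of $\cB$, by the scalar $f(X)$ on the $X$-isotypic part. We can \emph{insert} this endomorphism on a bundle of parallel strands. To do so, encircle the bundle by a $0$-framed circle labelled $1_\cB$, and add to that circle a suitably oriented $0$-framed meridian labelled $f$. By \eqref{eq:orth}, the pair acts on the bundle as $Df$. By (N2), insertions do not change $\nu$.

A \emph{gadget over $f$} is an $f$-link $L_0$ with $\nu(L_0)=0$, together with an oriented $0$-framed knot $K_0$ in its complement. Its \emph{function} is $g(Z)=\langle L_0\cup K_0(Z)\rangle/d_Z$, where $K_0$ is colored by $Z\in\Irr(\cB)$.

\begin{lemma}\label{lem:gadget}
If $f$ is available and $g$ is the function of a gadget over $f$, then $|g|^2f$ is available.
\end{lemma}

\begin{proof}
By unitarity, the mirror image of the gadget, with all orientations reversed, has function $\bar g$. Given a component $K$ labelled $|g|^2f$, relabel it by $f$. Then take its connected sum with the knot $K_0$ of a small copy of the gadget, and with that of a small copy of the mirror gadget. This preserves the evaluation.

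Let $\Lambda$ be the linking matrix of $L_0$, and $u$ the vector of its linking numbers with $K_0$. The two new blocks $\pm\Lambda$ are invertible mod $p$. Eliminating them changes only the diagonal entry of $K$, by $-u^T\Lambda^{-1}u+u^T\Lambda^{-1}u=0$. So $\nu$ is unchanged.
\end{proof}

The next lemma is the usual interpolation argument, as in \cite{JVW90}.

\begin{lemma}\label{lem:max}
If $f\neq0$ is available and $I$ is the set on which $f$ attains its maximum, then $1_I$ is available.
\end{lemma}

\begin{proof}
Let $L$ have $m$ components labelled $1_I$. Relabel them by $1_\cB$, and insert $f$ on each of them $s\ge 1$ times. The evaluation becomes $\sum_\mu c_\mu\mu^s$, where $\mu$ runs over the distinct products of $m$ nonzero values of $f$, and $c_\mu$ does not depend on $s$. There are polynomially many such $\mu$, so we can recover all $c_\mu$ by solving a Vandermonde system. The coefficient of $(\max f)^m$ is $\langle L\rangle$.
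\end{proof}

\subsection{Boundedly many auxiliary components turn a set into a subcategory}

For a nonempty set $I\subseteq\Irr(\cB)$, consider the objects $Z$ such that, for all $X\in I$, every simple summand of $Z\ot X$ lies in $I$. They are closed under sums, summands and tensor products, so they form a fusion subcategory, the \emph{stabilizer} of $I$.

\begin{proposition}\label{prop:stab}
If $1_I$ is available and $\cS$ is the stabilizer of $I$, then $1_\cS$ is available.
\end{proposition}

\begin{proof}
Let $Y=\bigoplus_{X\in I}X$. For simple $Z$, let $\pi_Z\in[0,1]$ be the trace of $1_I$ on $Z\ot Y$, divided by $d_Zd_Y$. Then $\pi_Z=1$ exactly when $Z\in\cS$. Fix $r\ge1$ so large that
\begin{equation}\label{eq:r}
\sum_{Z\notin\cS}d_Z^2\,\pi_Z^{\,r}<1 .
\end{equation}

\emph{Step 1: a test which colors outside $\cS$ rarely pass.} On $Z\ot Y^{\ot r}$, let $\Pi_j$ braid $Z$ over the first $j-1$ copies of $Y$, apply $1_I$ to $Z$ and the $j$-th copy, and braid back. Since the braiding is unitary, $\Pi_j$ is an orthogonal projection. Put
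\[
E_Z=\Pi_1\Pi_2\cdots\Pi_{r-1}\Pi_r\Pi_{r-1}\cdots\Pi_2\Pi_1 .
\]
Then $0\le E_Z\le\id$. Let $Q_Z$ be the orthogonal projection onto its eigenspace for the eigenvalue $1$. For $Z\in\cS$ we have $Q_Z=E_Z=\id$. As $Z$ is simple, the partial trace of $\Pi_r$ over the last copy of $Y$ is the scalar $\pi_Zd_Y$. By induction on $r$,
\[
\tr Q_Z\le\tr E_Z=d_Z(\pi_Zd_Y)^r .
\]

\emph{Step 2: a state of the auxiliary strands in which they never pass.} Let $\tr_Z$ denote the partial trace over $Z$, and consider
\[
\Phi=\sum_{Z\in\Irr(\cB)}d_Z\tr_Z(Q_Z)=(\dim\cS)\,\id+\Phi_0,\qquad \Phi_0=\sum_{Z\notin\cS}d_Z\tr_Z(Q_Z).
\]
Each $\tr_Z(Q_Z)$ is a positive semidefinite endomorphism of $Y^{\ot r}$. It factors through $Z^*\ot\operatorname{im}Q_Z$, so its image has dimension at most $d_Z^2\pi_Z^rd_Y^r$. By \eqref{eq:r}, the image of $\Phi_0$ has dimension less than $d_Y^r$. Hence the orthogonal projection $R$ onto $\ker\Phi_0$ is nonzero. For $Z\notin\cS$, positivity gives $\tr\big((\id\ot R)Q_Z(\id\ot R)\big)=0$. Therefore, for all simple $Z$,
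\begin{equation}\label{eq:catalyst}
Q_Z\,(\id\ot R)=1_\cS(Z)\,(\id\ot R).
\end{equation}

The family $E=(E_Z)$ is realized by a tangle made of braidings and insertions of $1_I$. The family $Q$ is a polynomial in $E$. The map $\Phi$ is obtained from $Q$ by closing the $Z$-strand into a component labelled $1_\cB$, and $R$ is a polynomial in $\Phi$. So $R$ is a fixed linear combination of tangles, each consisting of $r$ trivial strands and at most $c$ closed components labelled $1_\cB$ or $1_I$. Here $c$ is a constant.

\emph{Step 3: the reduction.} Let $L$ be a $1_\cS$-link with $\nu(L)\le b$, and let $K_1,\dots,K_m$ be its components labelled $1_\cS$. Relabel them by $1_\cB$. Add a split, unknotted, untwisted cable of $r$ circles labelled $1_I$, and place one coupon $R$ on it. Isotope the cable so that it runs beside a short arc of each $K_i$ in turn. At each of these $m$ sites, place a coupon $Q$ on $K_i$ and the cable.

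By \eqref{eq:catalyst}, a copy of the idempotent $R$ slides through the sites one after another, and replaces each $Q$ by the factor $1_\cS$ on $K_i$. The cable then splits off. It contributes the constant $\tr(R\,\delta^{\ot r})>0$, where $\delta\in\End(Y)$ acts by $d_X$ on $X$. Thus the diagram evaluates to a fixed nonzero multiple of $\langle L\rangle$.

To evaluate the diagram, replace every $Q$ by $E^s$ and interpolate in $s$, as in Lemma~\ref{lem:max}. This isolates the wanted term, because a product of eigenvalues of $E$ equals $1$ only if every factor does. Finally, expand the single coupon $R$ into its constant number of tangles. By (N1) and (N2), each resulting $1_I$-link has $\nu\le b+r+c$.
\end{proof}

From now on, $\cT\subseteq\cB$ is a fusion subcategory of least dimension such that $1_\cT$ is available.

\begin{corollary}\label{cor:flat}
If $g$ is the function of a gadget over $1_\cT$, then $|g|$ is constant on $\Irr(\cT)$.
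\end{corollary}

\begin{proof}
We may assume that $|g|^21_\cT\neq0$. Let $I\subseteq\Irr(\cT)$ be the set where this label is maximal, and let $\cS$ be its stabilizer. Then $\cS\subseteq\cT$. By Lemmas~\ref{lem:gadget} and~\ref{lem:max} and Proposition~\ref{prop:stab}, $1_\cS$ is available, so $\cS=\cT$ by minimality. Given $X\in I$, every simple object of $\cT$ is a summand of $Z\ot X$ for some $Z\in\cT$. Hence $I=\Irr(\cT)$.
\end{proof}

\subsection{The minimal subcategory has prime power dimension}

The last step of the following proof adapts McKay's proof of Cauchy's theorem \cite{McK59}, in the spirit of its versions for Frobenius-Schur indicators \cite{KSZ06,NS07}.

\begin{proposition}\label{prop:ppower}
The dimension $\Delta=\dim\cT$ is a power of $p$.
\end{proposition}

\begin{proof}
The state space of the torus is the complexified Grothendieck ring of $\cB$, with the simple objects as an orthonormal basis. Every colored link in the solid torus defines a vector $v=\sum_Zv_ZZ$ in it. Let $U$ be the span of $\Irr(\cT)$. Call $v\in U$ \emph{flat} if $|v_Z|=d_Z|v_\one|$ for all $Z\in\Irr(\cT)$. A flat vector satisfies $\|v\|^2=\Delta|v_\one|^2$.

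For coprime $k,l$, consider the unoriented curve $\pm(k,l)$ on the boundary torus, which winds $k$ times along the core. Let $P_{k,l}$ be $\Delta^{-1}$ times the operator that adds this curve, with the surface framing and the color $\omega_\cT$. The operator $P_{1,0}$ is multiplication by $\omega_\cT/\Delta$, which is an orthogonal projection. The matrices $S$ and $T=\operatorname{diag}(\theta_Z)$ are multiples of unitaries that represent the generators of the mapping class group \cite{Tur94}, so
\begin{equation}\label{eq:intertwine}
SP_{k,l}=P_{l,-k}S,\qquad TP_{k,l}=P_{k,l+k}T .
\end{equation}
Hence every $P_{k,l}$ is an orthogonal projection. It preserves $U$, so it commutes with the orthogonal projection onto $U$. Let $\hat S\colon U\to U$ be $S$ followed by that projection. On $U$, the relations \eqref{eq:intertwine} then hold with $\hat S$ in place of $S$.

Fix a prime $q\neq p$.

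\emph{Step 1: $P_{q,l}\one\neq0$ for some $l$.} Let $\cE=\cT\cap\cT'$, and let
\[
U_0=\{v\in U: Wv=d_Wv\text{ for all }W\in\Irr(\cE)\}.
\]
This space contains $\omega_\cT$. It is preserved by $T^2$, since objects of $\cE$ centralize $\cT$ and have twist $\pm1$. It contains $\hat SU$, since $Z\mapsto S_{ZX}/d_X$ is a character of the fusion ring that agrees with the dimension on $\cE$ when $X\in\cT$. By \eqref{eq:orth}, $\hat S^2X=\Delta\,\omega_\cE X^*$ for $X\in\Irr(\cT)$, so $\hat S$ is injective on $U_0$.

If $q=2$, put $v=\hat ST^2\omega_\cT$. If $q$ is odd, choose an \emph{even} integer $c$ with $2c-1=\pm q$, and put $v=\hat ST^c\hat ST^2\omega_\cT$. By the previous paragraph, $v\neq0$. As $\omega_\cT$ is fixed by $P_{1,0}$, the relations \eqref{eq:intertwine} show that $v$ is fixed by $P_{2,-1}$ in the first case and by $P_{2c-1,-2}$ in the second. In both cases, $P_{q,l}v=v$ for some $l$.

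For $Z\in\cT$, the coordinate $v_Z$ is the evaluation of a chain of Hopf-linked unknots. The chain starts with $K_0$, colored by $Z$. It continues with components labelled $1_\cT$, having framing $2$ in the first case and framings $c,2$ in the second. The linking matrix of these components has determinant $\pm q$, so this is a gadget. By Corollary~\ref{cor:flat}, $v$ is flat, and hence $v_\one\neq0$. Since $P_{q,l}$ is self-adjoint and fixes $v$, we get $P_{q,l}\one\neq0$.

\emph{Step 2: the vector $F=\Delta P_{q,l}\one$ has $F_\one=1$.} This vector lies in $U$, and is represented by the curve $(q,l)$ labelled $1_\cT$. Embed the solid torus as a neighborhood of a meridian of a $0$-framed unknot labelled $1_\cB$. Let $K_0$ be a second, oppositely oriented meridian of that unknot. The two labelled components have a linking matrix of determinant $-q^2$, so this is a gadget. By \eqref{eq:orth} its function is $DF_Z/d_Z$, so $F$ is flat. As $P_{q,l}$ is an orthogonal projection,
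\[
\Delta|F_\one|^2=\|F\|^2=\Delta F_\one .
\]
By Step 1, $F\neq0$. Therefore $F_\one=1$.

\emph{Step 3: a congruence.} The curve $(q,l)$ is the closure of the framed $q$-strand braid obtained by rotating a disk through the angle $2\pi l/q$. Thus $F_\one=\sum_{X\in\Irr(\cT)}d_X\tau_X$, where $\tau_X$ is the trace of this braid on $\Hom(\one,X^{\ot q})$. The $q$-th power of the braid is a power of the twist of $X^{\ot q}$, which acts trivially on this space. So $\tau_X$ is a sum of $n_X=\dim\Hom(\one,X^{\ot q})$ roots of unity of order dividing $q$.

Let $\mathfrak q$ be any prime of the algebraic integers above $q$. Then $\tau_X\equiv n_X \pmod{\mathfrak q}$. In the commutative ring spanned by $\Irr(\cT)$ we have
\[
\Delta^{q-1}\omega_\cT=\omega_\cT^{\,q}\equiv\sum_Xd_X^q\,X^q\pmod{\mathfrak q}.
\]
Comparing coefficients of $\one$ gives
\[
\Delta^{q-1}\equiv\sum_Xd_X^q\,n_X\equiv\Big(\sum_Xd_X\,n_X\Big)^{q}\equiv F_\one^{\,q}=1\pmod{\mathfrak q}.
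\]

This holds for every prime $\mathfrak q$ not above $p$. Let $\sigma$ be an automorphism of the Galois closure of $\Q(\Delta)$. By Chebotarev's theorem, $\sigma$ is the Frobenius element of infinitely many primes, and modulo each of those not above $p$ we have $\sigma(\Delta)\equiv\Delta^q\equiv\Delta$. Hence $\sigma(\Delta)=\Delta$. So $\Delta$ is a positive integer, and the congruence shows that no prime $q\neq p$ divides it.
\end{proof}

\subsection{A non-pointed centralizer encodes graph homomorphisms}

Let $\cD=\cT'$. The transparent objects of $\cD$ form the category $\cT\cap\cD$. Let $\cE_0$ be its maximal Tannakian subcategory, and let $\cD_0$ be the de-equivariantization of $\cD$ by $\cE_0$. By (F4) and (F5), the only possible nontrivial transparent simple object of $\cD_0$ is a fermion. Therefore
\begin{equation}\label{eq:cut}
\text{for simple $X\in\cD_0$, the only transparent simple summand of $X\ot X^*$ is $\one$.}
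\end{equation}

\begin{proposition}\label{prop:hard}
If $\cD_0$ is not pointed, then for some $b$, computing $|M|_\cC$ is $\shP$-hard on triangulations with $\beta_1\le b$.
\end{proposition}

\begin{proof}
Let $L$ be an arbitrary framed link. Label each component by $1_\cB$, and give it a $0$-framed meridian labelled $1_\cT$. By (N2), the new link has $\nu=0$. By (F2), its evaluation is that of $L$ with all components colored by $\Delta\,\omega_\cD$. By (F5), this is a known multiple of the evaluation $\langle L\rangle_0$ of $L$ in $\cD_0$, with all components colored by $\omega_{\cD_0}$. Since $1_\cT$ is available, it suffices to show that computing $\langle L\rangle_0$ for arbitrary $L$ is $\shP$-hard.

We follow the idea of \cite{Gal26}. Given a graph $\Gamma$, take a split union of $0$-framed unknots $K_v$, one for each vertex. For each edge $uv$, add two $0$-framed meridians of $K_v$ with opposite orientations, and band sum each of them to $K_u$. Encircle every band by a $0$-framed circle. Call the result $L_\Gamma$.

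Put $D_0=\dim\cD_0$. If $K_u$ has color $X$, then by (F2) and \eqref{eq:cut} such a circle cuts its band and contributes $D_0/d_X$. What remains is an $X$-colored meridian of $K_v$. If $K_v$ has color $Y$, this meridian contributes $S_{XY}/d_Y$ or its complex conjugate, according to its orientation. Hence
\[
\langle L_\Gamma\rangle_0=D_0^{2|E(\Gamma)|}\sum_{x\colon V(\Gamma)\to\Irr(\cD_0)}\ \prod_vd_{x_v}^2\prod_{uv}A_{x_ux_v},\qquad A_{XY}=\frac{|S_{XY}|^2}{d_X^2d_Y^2}.
\]
By \eqref{eq:orth} and \eqref{eq:cut},
\begin{equation}\label{eq:pendant}
\sum_Yd_Y^2A_{XY}=D_0/d_X^2 .
\end{equation}
So attaching one pendant edge to every vertex of $\Gamma$ cancels the vertex weights, and we obtain $Z_A(\Gamma)$ up to a known factor.

The matrix $A$ is symmetric and non-negative, and its row indexed by $\one$ consists of ones. If it had rank $1$, all its entries would equal $1$. Then \eqref{eq:pendant} would give $d_X=1$ for all $X$, and $\cD_0$ would be pointed. Theorem~\ref{thm:BG} completes the proof.
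\end{proof}

\subsection{A pointed centralizer makes the category $p$-Gaussian}

The following argument is modelled on the study of the core of a braided category in \cite[\S5]{DGNO10}.

\begin{proposition}\label{prop:structure}
If $\cD_0$ is pointed, then $\cC$ is $p$-Gaussian.
\end{proposition}

\begin{proof}
The number $\dim\cB=\dim\cT\dim\cE_0\dim\cD_0$ is an integer. So all categories below have integer dimension, by (F1) and (F5). By Proposition~\ref{prop:ppower}, $\dim\cE_0$ is a power of $p$. Let $\cG=\Rep(G)$ be maximal among the Tannakian subcategories of $\cB$ that contain $\cE_0$ and have $p$-power dimension. Put $\cB_1=(\cG')_G$. This is a modular category of dimension $\dim\cB/|G|^2$, and $\cB_1\simeq\cZ(\cK)$ for some fusion category $\cK$. By Theorem~\ref{thm:ENO}, it suffices to show that $\cB_1$ is pointed, that is, that $\cA=(\cB_1)_\ad$ is trivial.

\emph{The dimension of $\cA$ is a power of $p$.} Let $\cP$ be the image of $\cD\cap\cG'=(\cT\vee\cG)'$ in $\cB_1$. De-equivariantization by $\cG$ factors through de-equivariantization by $\cE_0$, which sends every object of $\cD$ to a sum of invertible objects. So $\cP$ is pointed. By (F3) and (F5),
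\[
\dim\cP=\frac{\dim(\cD\cap\cG')}{\dim(\cD\cap\cG)}=\frac{\dim\cB}{\dim(\cT\vee\cG)\,\dim(\cD\cap\cG)} .
\]
The denominator is a power of $p$. Hence the centralizer of $\cP$ in $\cB_1$ has $p$-power dimension. It contains $\cA=((\cB_1)_\pt)'$, so the same holds for $\cA$.

\emph{The category $\cA$ is trivial or generated by a fermion.} The category $\cA_\pt=\cA\cap\cA'$ is symmetric. Its maximal Tannakian subcategory is $G$-stable and has $p$-power dimension. By (F5), it corresponds to a Tannakian subcategory of $\cB$ of $p$-power dimension containing $\cG$. By maximality of $\cG$, it is trivial. So $\cA_\pt$ is trivial or generated by a fermion $\psi$, which is transparent in $\cA$.

Suppose $\cA$ is not pointed. By (F1), the series $\cA\supseteq\cA_\ad\supseteq\cdots$ has a last non-pointed term. That term contains a non-invertible simple object $X$ with $X\ot X^*\in\cA_\pt$. Then $X\ot X^*$ contains $\psi$, contrary to (F4). Hence $\cA=\cA_\pt$.

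\emph{The fermion does not occur.} Suppose $\cA$ is generated by $\psi$. Then $\cB_1$ has a simple object $X$ with $X\ot X^*=\one\oplus\psi$, so $d_X=\sqrt2$. Consequently $\cK$ has a simple object of non-integer dimension. By \cite[Thm.~3.10]{GN08}, $\cK$ is faithfully graded by a nontrivial elementary abelian $2$-group, whose trivial component contains all simple objects of integer dimension.

The characters of this group define half-braidings on the unit object, and so a nontrivial Tannakian subcategory of $\cZ(\cK)\simeq\cB_1$. It centralizes every object whose image in $\cK$ lies in the trivial component, and in particular every invertible object. Thus it is contained in $((\cB_1)_\pt)'=\cA$. This is impossible, since $\psi$ has twist $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\cC$ is not $p$-Gaussian, then $\cD_0$ is not pointed, by Proposition~\ref{prop:structure}. Now apply Proposition~\ref{prop:hard}.
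\end{proof}

\appendix

\section{Evaluating inhomogeneous Gauss sums in cubic time}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
By the Chinese remainder theorem we may assume that $N$ is a power of a prime $\ell$. Consider the symmetric Hessian matrix of $f$. Its off-diagonal entries are the coefficients of the mixed terms $x_ix_j$. If the matrix is nonzero, let $\ell^v$ be the largest power of $\ell$ dividing all its entries.

If some diagonal entry has valuation $v$, use it to clear its row and column. Otherwise an off-diagonal entry has valuation $v$. The corresponding principal $2\times2$ block is then $\ell^v$ times an invertible matrix, and we use it to clear its two rows and columns. Repeat on the remaining variables.

In total we make $O(k^2)$ substitutions $x_i\mapsto x_i+ax_j$, each of which updates $f$ in $O(k)$ operations. Afterwards $f$ is a sum of polynomials in disjoint sets of at most two variables. The exponential sum is then a product of at most $k$ sums of bounded size.
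\end{proof}

\section{The dichotomy for finite groups and for $SU(2)$}

\begin{corollary}\label{cor:groups}
Fix a finite group $H$. If $H$ has an abelian normal $p$-complement, then counting homomorphisms $\pi_1(M)\to H$ is FPT in $\beta_1$. Otherwise it is $\shP$-hard on manifolds with bounded $\beta_1$.
\end{corollary}

\begin{proof}
The count equals $|H|\cdot|M|_{\Vect(H)}$. If $A$ is an abelian normal $p$-complement, then $\Vect(H)$ is an $H/A$-extension of $\Vect(A)$, so it is $p$-Gaussian.

Conversely, suppose $\cG=\Rep(G)\subseteq\cZ(\Vect(H))$ is Tannakian, $G$ is a $p$-group, and $(\cG')_G$ is pointed. Then $\cG'$ is a $G$-equivariantization of a pointed category, so its simple objects have $p$-power dimension. The supports of the objects of $\cG$ form a normal subgroup $K$ of $H$, which is a $p$-group by (F1). We have $\Rep(H/K)\subseteq\cG'$, so all character degrees of $H/K$ are powers of $p$. By \cite[Thm.~6.9]{Isa76}, $H/K$ has an abelian normal $p$-complement $N/K$.

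Each $H$-conjugacy class in $K$ supports a simple object of $\cG$, so its size is a power of $p$. The $H$-orbits on any chief factor inside $K$ therefore have $p$-power size. Counting mod $p$ gives a nontrivial fixed element, so each such factor is central. It follows that elements of $H$ of order prime to $p$ centralize $K$. By the Schur-Zassenhaus theorem, $N=K\times A$ with $A\cong N/K$. The subgroup $A$ is characteristic in $N$, so it is an abelian normal $p$-complement of $H$.
\end{proof}

For example, when $p=2$ the problem is FPT for all dihedral groups and all $2$-groups. It is hard at bounded $\beta_1$ for $A_4$, for $S_4$, and for every non-abelian group of odd order.

\begin{corollary}\label{cor:tv}
Let $p=2$ and $r\ge3$, and let $\mathrm{TV}_r$ be the invariant of the unitary category of $SU(2)$ at level $r-2$. If $r\in\{3,4,6\}$, then $\mathrm{TV}_r$ is FPT in $\beta_1$. Otherwise it is $\shP$-hard on manifolds with bounded $\beta_1$.
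\end{corollary}

\begin{proof}
A $p$-Gaussian category has integer dimension, so by (F1) all $d_X^2$ are integers. The spin $\frac12$ object has $d_X^2=4\cos^2(\pi/r)$, which is an integer only for $r=3,4,6$.

For $r=3$ the category is a $\Z/2\Z$-extension of $\Vect$, and for $r=4$ it is a Tambara-Yamagami category. For $r=6$, the spin $2$ object generates a Tannakian subcategory $\Rep(\Z/2\Z)$. Its centralizer has dimension $6$, so it de-equivariantizes to a category of dimension $3$, which is pointed. The center is the product of the category with its reverse, so Theorem~\ref{thm:ENO} applies with $G=(\Z/2\Z)^2$.
\end{proof}

\begin{thebibliography}{DMNO13}

\bibitem[BW96]{BW96} J.~Barrett and B.~Westbury. Invariants of piecewise-linear 3-manifolds. \emph{Trans. Amer. Math. Soc.} 348, 1996.

\bibitem[BS25]{BS25} N.~Bridges and E.~Samperton. Towards a complexity-theoretic dichotomy for TQFT invariants. arXiv:2503.02945, 2025.

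\bibitem[BG05]{BG05} A.~Bulatov and M.~Grohe. The complexity of partition functions. \emph{Theoret. Comput. Sci.} 348, 2005.

\bibitem[CCLL10]{CCLL10} J.-Y.~Cai, X.~Chen, R.~Lipton and P.~Lu. On tractable exponential sums. In \emph{Frontiers in Algorithmics}, Springer, 2010.

\bibitem[DMNO13]{DMNO13} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik. The Witt group of non-degenerate braided fusion categories. \emph{J. Reine Angew. Math.} 677, 2013.

\bibitem[DD03]{DD03} J.~Dehaene and B.~De Moor. Clifford group, stabilizer states, and linear and quadratic operations over GF(2). \emph{Phys. Rev. A} 68, 2003.

\bibitem[DMS23]{DMS23} C.~Delaney, C.~Maria and E.~Samperton. An algorithm for Tambara-Yamagami quantum invariants of 3-manifolds, parameterized by the first Betti number. arXiv:2311.08514, 2023.

\bibitem[DGNO10]{DGNO10} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik. On braided fusion categories I. \emph{Selecta Math.} 16, 2010.

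\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik. \emph{Tensor Categories}. Amer. Math. Soc., 2015.

\bibitem[ENO05]{ENO05} P.~Etingof, D.~Nikshych and V.~Ostrik. On fusion categories. \emph{Ann. of Math.} 162, 2005.

\bibitem[ENO11]{ENO11} P.~Etingof, D.~Nikshych and V.~Ostrik. Weakly group-theoretical and solvable fusion categories. \emph{Adv. Math.} 226, 2011.

\bibitem[Gal14]{Gal14} C.~Galindo. On braided and ribbon unitary fusion categories. \emph{Canad. Math. Bull.} 57, 2014.

\bibitem[Gal26]{Gal26} C.~Galindo. A complexity dichotomy for quantum invariants of 3-manifolds. arXiv:2605.06984, 2026.

\bibitem[GR26]{GR26} C.~Galindo and E.~Rowell. Unitary Yang-Baxter operators: towards a classification. arXiv:2608.16865, 2026.

\bibitem[GN08]{GN08} S.~Gelaki and D.~Nikshych. Nilpotent fusion categories. \emph{Adv. Math.} 217, 2008.

\bibitem[HNW14]{HNW14} M.~Hastings, C.~Nayak and Z.~Wang. On metaplectic modular categories and their applications. \emph{Comm. Math. Phys.} 330, 2014.

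\bibitem[Isa76]{Isa76} I.~M.~Isaacs. \emph{Character Theory of Finite Groups}. Academic Press, 1976.

\bibitem[JVW90]{JVW90} F.~Jaeger, D.~Vertigan and D.~Welsh. On the computational complexity of the Jones and Tutte polynomials. \emph{Math. Proc. Cambridge Philos. Soc.} 108, 1990.

\bibitem[KSZ06]{KSZ06} Y.~Kashina, Y.~Sommerh\"auser and Y.~Zhu. On higher Frobenius-Schur indicators. \emph{Mem. Amer. Math. Soc.} 181, 2006.

\bibitem[KS18]{KS18} G.~Kuperberg and E.~Samperton. Computational complexity and 3-manifolds and zombies. \emph{Geom. Topol.} 22, 2018.

\bibitem[MS20]{MS20} C.~Maria and J.~Spreer. A polynomial-time algorithm to compute Turaev-Viro invariants $\mathrm{TV}_{4,q}$ of 3-manifolds with bounded first Betti number. \emph{Found. Comput. Math.} 20, 2020.

\bibitem[McK59]{McK59} J.~H.~McKay. Another proof of Cauchy's group theorem. \emph{Amer. Math. Monthly} 66, 1959.

\bibitem[M\"ug03]{Mug03} M.~M\"uger. On the structure of modular categories. \emph{Proc. London Math. Soc.} 87, 2003.

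\bibitem[NS07]{NS07} S.-H.~Ng and P.~Schauenburg. Frobenius-Schur indicators and exponents of spherical categories. \emph{Adv. Math.} 211, 2007.

\bibitem[SW26]{SW26} E.~Samperton and A.~Wei{\ss}. Obstruction theory and the complexity of counting group homomorphisms. arXiv:2602.02885, 2026.

\bibitem[Tur94]{Tur94} V.~Turaev. \emph{Quantum Invariants of Knots and 3-Manifolds}. de Gruyter, 1994.

\bibitem[TV12]{TV12} V.~Turaev and A.~Virelizier. On 3-dimensional homotopy quantum field theory, I. \emph{Internat. J. Math.} 23, 2012.

\bibitem[TV17]{TV17} V.~Turaev and A.~Virelizier. \emph{Monoidal Categories and Topological Field Theory}. Birkh\"auser, 2017.

\bibitem[TV92]{TV92} V.~Turaev and O.~Viro. State sum invariants of 3-manifolds and quantum $6j$-symbols. \emph{Topology} 31, 1992.

\bibitem[VdN13]{VdN13} M.~Van den Nest. Efficient classical simulations of quantum Fourier transforms and normalizer circuits over abelian groups. \emph{Quantum Inf. Comput.} 13, 2013.

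\end{thebibliography}

\end{document}
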